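\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rin}{\rho^{in}}

\begin{document}

\begin{center}
{\LARGE A short proof of the fractional diffusion limit\\[1mm] of a linear kinetic equation in a bounded domain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\noindent{\bf Abstract.} Aceves-S\'anchez and Schmeiser obtained a fractional diffusion equation as the limit of a
kinetic relaxation model with zero inflow on a bounded, possibly nonconvex domain. A shorter proof of their theorem
is given. After a Laplace transform in time the density solves a symmetric integral equation, whose limit follows
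from Fatou's lemma and dominated convergence. The argument identifies the limit and therefore gives convergence of
the whole family of solutions.
\vskip 1cm

\section{Introduction}

This note revisits the derivation of fractional diffusion with absorbing boundaries in \cite{AS}. Its purpose is to
prove the main theorem of that work without corrected test functions, without entropy dissipation, and without
separate estimates for small and large velocities.

Let $\Omega\subset\R^d$ be a bounded domain with smooth boundary and outward unit normal $\nu$, and let
$0<\alpha<2$. For $\eps>0$ the distribution function $f_\eps(x,v,t)$ and its density
$\rho_\eps=\int_{\R^d}f_\eps\,dv$ solve
\begin{align}
 \eps^\alpha\partial_t f_\eps+\eps v\cdot\nabla_x f_\eps &= \rho_\eps M-f_\eps
   &&\text{in } \Omega\times\R^d\times(0,\infty)\,, \label{kinetic}\\
 f_\eps(x,v,t)&=0 &&\text{for } x\in\partial\Omega\,,\ v\cdot\nu(x)<0\,, \label{inflow}\\
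 f_\eps(x,v,0)&=\rin(x)M(v) &&\text{in } \Omega\times\R^d\,. \label{initial}
\end{align}
The equilibrium $M$ is a bounded, positive, even function with
\begin{equation}\label{M}
 \int_{\R^d}M\,dv=1\,,\qquad M(v)=|v|^{-d-\alpha}\quad\text{for } |v|\ge1\,.
\end{equation}
We work in the Hilbert space $H=L^2(\Omega\times\R^d,\,dx\,dv/M)$. With
$\delta(x)=\operatorname{dist}(x,\partial\Omega)$, the test functions for the limit problem are
$$
 \mathcal{D}_\Omega=\{\varphi\in C_0^\infty(\overline\Omega\times[0,\infty)):\ \delta^{-2}\varphi\text{ is bounded}\}\,.
$$
We write $[x,y]$ for the segment from $x$ to $y$, and $x_0(x,z)$ for the first point of $\partial\Omega$ on the ray
from $x\in\Omega$ in the direction $z$. The following is Theorem 1 of \cite{AS}.

\begin{theorem}\label{main}
Let $\rin\in L^2(\Omega)$ and let $f_\eps$ solve \eqref{kinetic}--\eqref{initial}. There is a
$\rho\in L^\infty(0,\infty;L^2(\Omega))$ such that, for every $T>0$, $f_\eps\to\rho M$ weak-$\star$ in
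$L^\infty(0,T;H)$ as $\eps\to0$. For every $\varphi\in\mathcal{D}_\Omega$,
\begin{equation}\label{weak}
 \int_\Omega\rin\varphi(t=0)\,dx+\int_0^\infty\!\!\int_\Omega\rho\,\partial_t\varphi\,dx\,dt
 =\int_0^\infty\!\!\int_\Omega\rho\,\big(h_\alpha\varphi-\mathcal{L}_\alpha(\varphi)\big)\,dx\,dt\,,
\end{equation}
where
\begin{align*}
 \mathcal{L}_\alpha(\varphi)(x,t)&=\Gamma(\alpha+1)\,{\rm P.V.}\int_{\{z:\,[x,x+z]\subset\Omega\}}
   \frac{\varphi(x+z,t)-\varphi(x,t)}{|z|^{d+\alpha}}\,dz\,,\\
 h_\alpha(x)&=\int_{\R^d}|z|^{-d-\alpha}\,e^{-|x-x_0(x,z)|/|z|}\,dz\,.
\end{align*}
\end{theorem}

\begin{remark}
The argument in \cite{AS} gives convergence along subsequences. Here the whole family converges, as the statement
asserts, and $\rho(t)=e^{-tA}\rin$ for a self-adjoint operator $A$ defined in Section \ref{sec:proof}. This is more
than \eqref{weak}, which can have several solutions (Proposition \ref{prop}).
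\end{remark}

\begin{remark}
The tail condition in \eqref{M} is used only through the fact that $m(v):=|v|^{d+\alpha}M(v)$ is bounded and tends
to $1$ as $|v|\to\infty$. With solutions defined by integration along characteristics, the proof applies to every
bounded open set $\Omega$.
\end{remark}

On the whole space, the fractional diffusion limit for heavy-tailed equilibria was obtained by a Fourier--Laplace
transform in \cite{MMM} and by a moment method in \cite{Mellet}. The proof in \cite{AS} adapts the moment method.
It tests \eqref{kinetic} with the solution of an adjoint transport problem and analyses this function, up to the
boundary, in four steps. We know of no other proof of Theorem \ref{main}. Modified test functions also underlie the
treatment of a fractional Fokker--Planck operator in \cite{Cesbron} and of diffusive reflection in \cite{CMP1}. In
the latter work the identification of the limit was left open; it was achieved on an interval in \cite{CMP2}.
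Quadratic forms which only connect points that see each other within $\Omega$ are studied in \cite{KW}, and the
jump process behind \eqref{weak} is constructed in \cite{BJKKP}, where it is called the shot-down stable process.

Our proof combines known ideas. As in \cite{MMM}, a Laplace transform in time closes the equation for the density.
In a domain the result is an integral equation of the type introduced by Peierls \cite{Peierls}. Its kernel is an
average of $M$ over flight times, of a kind that also appears in \cite{CMP1}. The passage to the limit is an
elementary instance of Mosco's convergence of quadratic forms \cite{Mosco}. Convergence of forms was applied to a
one-dimensional kinetic equation with an interface in \cite{BKM}, by way of a probabilistic representation. What
makes the present argument short is that the kernels are dominated by a multiple of their limit, and that the
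geometry of $\Omega$ is carried by a family of nonnegative operators independent of $\eps$. No result of the works
just mentioned is used.

\section{Uniform estimate and an equation for the density}

All functions are real valued, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega)$. For
$u\in L^2(\Omega)$ and $f\in H$ with density $\rho_f=\int f\,dv$ we have
\begin{equation}\label{norms}
 \langle f,uM\rangle_H=\langle\rho_f,u\rangle\,,\qquad \|uM\|_H=\|u\|\,,\qquad \|\rho_f\|\le\|f\|_H\,.
\end{equation}
For $z\in\R^d$ define the truncated translation $S_z$ and the second difference $B_z$ on $L^2(\Omega)$ by
$$
 S_zu(x)=\begin{cases}u(x+z)&\text{if }[x,x+z]\subset\Omega\,,\\ 0&\text{otherwise}\,,\end{cases}
 \qquad\qquad B_zu=u-\frac{S_zu+S_{-z}u}{2}\,.
$$
Clearly $\|S_zu\|\le\|u\|$, and the substitution $y=x+z$ shows that $S_z^*=S_{-z}$. Hence {\em $B_z$ is bounded,
symmetric, and nonnegative}.

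Set $(U_su)(x,v)=M(v)\,S_{-\eps sv}u(x)$, so that $\|U_su\|_H\le\|u\|$. Integrating \eqref{kinetic} backwards along
a characteristic, until it reaches $t=0$ or $\partial\Omega$, turns \eqref{kinetic}--\eqref{initial} into
\begin{equation}\label{duhamel}
 f_\eps(t)=e^{-t/\eps^\alpha}\,U_{t/\eps^\alpha}\,\rin+\int_0^{t/\eps^\alpha}e^{-s}\,U_s\,\rho_\eps(t-\eps^\alpha s)\,ds\,.
\end{equation}
As usual (see \cite[Chapter XXI]{DL}), this is the sense in which the problem is solved.

\begin{lemma}\label{lem:bound}
Equation \eqref{duhamel} has a unique solution in $L^\infty_{loc}([0,\infty);H)$, and $\|f_\eps(t)\|_H\le\|\rin\|$.
\end{lemma}

\begin{proof}
With $\theta=e^{-t/\eps^\alpha}$, the two terms on the right have norms at most $\theta\|\rin\|$ and
$(1-\theta)\|f_\eps\|_{L^\infty(0,t;H)}$. So the right hand side defines a strict contraction on $L^\infty(0,T;H)$
which maps the closed ball of radius $\|\rin\|$ into itself.
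\end{proof}

Fix $\lambda>0$ and denote Laplace transforms by $\hat f=\int_0^\infty e^{-\lambda t}f(t)\,dt$. Put
$$
 a=1+\lambda\eps^\alpha\,,\qquad u_\eps=\frac{\hat\rho_\eps+\eps^\alpha\rin}{a}\,,\qquad
 J(z)=\frac{\Gamma(\alpha+1)}{|z|^{d+\alpha}}\,.
$$

\begin{lemma}\label{lem:closed}
There are kernels $J_\eps\in L^1(\R^d)$ with
\begin{equation}\label{kernel}
 0\le J_\eps\le\|m\|_\infty\,J\,,\qquad \lim_{\eps\to0}J_\eps(z)=J(z)\quad\text{for } z\ne0\,,
\end{equation}
such that
\begin{equation}\label{closed}
 \lambda u_\eps+\int_{\R^d}B_zu_\eps\,J_\eps(z)\,dz=\rin\,.
\end{equation}
Moreover, $\|\hat f_\eps-u_\eps M\|_H\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The Laplace transform of \eqref{duhamel} is
\begin{equation}\label{laplace}
 \hat f_\eps=\int_0^\infty e^{-as}\,U_s\big(\eps^\alpha\rin+\hat\rho_\eps\big)\,ds=\int_0^\infty ae^{-as}\,U_su_\eps\,ds\,.
\end{equation}
We integrate in $v$. Since $ae^{-as}M(v)\,ds\,dv$ is a probability measure which is even in $v$,
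$$
 u_\eps-\hat\rho_\eps=\int_0^\infty\!\!\int_{\R^d}ae^{-as}M(v)\,B_{\eps sv}u_\eps\,dv\,ds\,.
$$
By the definition of $u_\eps$, the left hand side is $\eps^\alpha(\rin-\lambda u_\eps)$. The substitution
$z=\eps sv$ therefore gives \eqref{closed}, with the kernel
$$
 J_\eps(z)=\eps^{-\alpha}\int_0^\infty\frac{ae^{-as}}{(\eps s)^d}\,M\Big(\frac{z}{\eps s}\Big)\,ds
 =\frac{a^{-\alpha}}{|z|^{d+\alpha}}\int_0^\infty s^\alpha e^{-s}\,m\Big(\frac{az}{\eps s}\Big)\,ds
$$
of total mass $\eps^{-\alpha}$. The bound in \eqref{kernel} holds because $a\ge1$, and the limit follows by
dominated convergence. Finally, \eqref{laplace} gives $\|\hat f_\eps\|_H\le\|u_\eps\|$, and so, by \eqref{norms},
$$
 \|\hat f_\eps-u_\eps M\|_H^2\le2\langle u_\eps-\hat\rho_\eps,u_\eps\rangle
 =2\eps^\alpha\langle\rin-\lambda u_\eps,u_\eps\rangle\le\frac{\eps^\alpha}{2\lambda}\,\|\rin\|^2\,.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

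We first check that replacing $J_\eps$ by $J$ in \eqref{closed} produces the operator of the theorem.

\begin{lemma}\label{lem:test}
Let $\psi\in C^2(\Omega)$ satisfy $|\nabla^2\psi|\le c$ and $|\psi|\le c\,\delta^2$. Then
\begin{equation}\label{second}
 |B_z\psi(x)|\le C\min(1,|z|^2)\,,
\end{equation}
with $C$ depending only on $c$ and $\Omega$, and
\begin{equation}\label{formula}
 \int_{\R^d}B_z\psi(x)\,J(z)\,dz=h_\alpha(x)\psi(x)-\mathcal{L}_\alpha(\psi)(x)\,,\qquad x\in\Omega\,.
\end{equation}
\end{lemma}

\begin{proof}
If $|z|<\delta(x)$, then $B_z\psi(x)$ is an ordinary second difference, bounded by $c|z|^2$. If $|z|\ge\delta(x)$,
then $\psi$ is only evaluated at points within distance $2|z|$ of $\partial\Omega$, where $|\psi|\le4c|z|^2$. As
$\psi$ is bounded, \eqref{second} follows, and the integral in \eqref{formula} converges absolutely. Since $J$ is
even, this integral equals
$$
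 \lim_{r\to0}\int_{|z|>r}\big(\psi(x)-S_z\psi(x)\big)J(z)\,dz
 =\psi(x)\int_{\{z:\,[x,x+z]\not\subset\Omega\}}J(z)\,dz-\mathcal{L}_\alpha(\psi)(x)\,.
$$
The last integral is $h_\alpha(x)$. Indeed, in polar coordinates and with $\ell=|x-x_0(x,z)|$, the two radial
integrals agree on every ray:
$$
 \Gamma(\alpha+1)\int_\ell^\infty r^{-1-\alpha}\,dr=\Gamma(\alpha)\,\ell^{-\alpha}
 =\int_0^\infty r^{-1-\alpha}e^{-\ell/r}\,dr\,.\qedhere
$$
\end{proof}

For $w\in L^2(\Omega)$ define the energies
$$
 \E_\eps(w)=\int_{\R^d}\langle B_zw,w\rangle\,J_\eps(z)\,dz\,,\qquad
 \E(w)=\int_{\R^d}\langle B_zw,w\rangle\,J(z)\,dz\in[0,\infty]\,,
$$
and let $\E(\cdot,\cdot)$ be the corresponding symmetric bilinear form on $V=\{w:\E(w)<\infty\}$. By
\eqref{second}, $V$ contains $C_c^\infty(\Omega)$ and is thus dense in $L^2(\Omega)$. It is complete in the norm
$(\|w\|^2+\E(w))^{1/2}$: a Cauchy sequence $w_n$ has an $L^2$-limit $w$, and
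$\E(w_n-w)\le\liminf_k\E(w_n-w_k)$ by Fatou's lemma. The representation theorem for densely defined closed forms
\cite[Theorems VI.2.1 and VI.2.6]{Kato} provides a self-adjoint operator $A\ge0$ characterized by
$$
 u\in D(A)\,,\ Au=g\qquad\Longleftrightarrow\qquad u\in V\,,\ \ \E(u,w)=\langle g,w\rangle\ \text{ for all } w\in V\,.
$$
By Fubini's theorem, every $\psi$ as in Lemma \ref{lem:test} lies in $D(A)$, and
$A\psi=h_\alpha\psi-\mathcal{L}_\alpha(\psi)$.

\begin{lemma}\label{lem:limit}
As $\eps\to0$, $u_\eps\to u:=(\lambda+A)^{-1}\rin$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Let $F(w)=\lambda\|w\|^2+\E(w)-2\langle\rin,w\rangle$, and let $F_\eps$ be the same functional with $\E_\eps$ in
place of $\E$. Expanding the squares and using $\lambda u+Au=\rin$ and \eqref{closed}, we find
$$
 F(w)-F(u)\ge0\,,\qquad F_\eps(w)-F_\eps(u_\eps)\ge\lambda\|w-u_\eps\|^2\qquad\text{for all } w\in L^2(\Omega)\,.
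$$
Testing \eqref{closed} with $u_\eps$ gives $\lambda\|u_\eps\|\le\|\rin\|$. Hence every sequence $\eps\to0$ has a
subsequence along which $u_\eps$ converges weakly to some $u^*$.

Since $\E(u)<\infty$, \eqref{kernel} and dominated convergence give $F_\eps(u)\to F(u)$. For each $z$ the map
$w\mapsto\langle B_zw,w\rangle$ is convex and continuous, hence weakly lower semicontinuous, and the same is true
of $\|w\|^2$. So \eqref{kernel} and Fatou's lemma give $\liminf F_\eps(u_\eps)\ge F(u^*)$. Along the subsequence,
therefore,
$$
 \lambda\limsup\|u-u_\eps\|^2\le\limsup\big(F_\eps(u)-F_\eps(u_\eps)\big)\le F(u)-F(u^*)\le0\,.
$$
The original sequence was arbitrary, so the whole family converges to $u$.
\end{proof}

Now put $\rho(t)=e^{-tA}\rin$. By the spectral theorem, $\rho$ is bounded and continuous on $[0,\infty)$ with values
in $L^2(\Omega)$, satisfies $\rho'=-A\rho$ for $t>0$, and has the Laplace transform $(\lambda+A)^{-1}\rin$. Lemmas
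\ref{lem:closed} and \ref{lem:limit} thus show that
$$
 \int_0^\infty\big\langle f_\eps(t)-\rho(t)M,\;e^{-\lambda t}G\big\rangle_H\,dt\to0\qquad\text{for all }\lambda>0\,,\ G\in H\,.
$$
The functions $e^{-\lambda t}G$ span a dense subspace of $L^1(0,\infty;H)$, by the Weierstrass theorem in the
variable $e^{-t}$. Together with Lemma \ref{lem:bound}, this proves that $f_\eps\to\rho M$ weak-$\star$ in
$L^\infty(0,\infty;H)$, and hence in $L^\infty(0,T;H)$.

Finally, let $\varphi\in\mathcal{D}_\Omega$. Lemma \ref{lem:test} applies to $\varphi(t)$ with a constant $c$
independent of $t$. The function $\langle\rho(t),\varphi(t)\rangle$ is continuous on $[0,\infty)$, vanishes for
large $t$, and has for $t>0$ the bounded derivative
$$
 \langle\rho,\partial_t\varphi\rangle-\langle A\rho,\varphi\rangle
 =\big\langle\rho,\;\partial_t\varphi-h_\alpha\varphi+\mathcal{L}_\alpha(\varphi)\big\rangle\,.
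$$
Integration over $(0,\infty)$ gives \eqref{weak}, and Theorem \ref{main} is proved.\qed

\section{Discussion}

Nothing in this section is needed for Theorem \ref{main}. We first relate the proof to the moment method. The
corrected test function of \cite{AS} is $\chi_\eps=\int_0^\infty e^{-s}S_{\eps sv}\varphi\,ds$, and with $a=1$ in the
formula for $J_\eps$,
$$
 \eps^{-\alpha}\int_{\R^d}M(\chi_\eps-\varphi)\,dv=-\int_{\R^d}B_z\varphi\,J_\eps(z)\,dz\,.
$$
The limit of this expression is the subject of the central four-step lemma of \cite{AS}. By \eqref{kernel} and
\eqref{second} it follows from dominated convergence, uniformly in $x$ and $t$.

Such a computation on test functions only shows that limit points satisfy \eqref{weak}. The next example explains
why we have used the energy instead. It rests on the known fact that $q(x)=(1-|x|^2)^{\alpha/2-1}$, extended by
zero outside the unit ball, satisfies $(-\Delta)^{\alpha/2}q(x)=0$ for $|x|<1$; see \cite[Theorem 1]{Dyda}, where
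this case is traced to Hmissi.

\begin{proposition}\label{prop}
Let $\Omega$ be the unit ball, $1<\alpha<2$, and $\rin=q$. Then $\rho(t)\equiv q$ and $\rho(t)=e^{-tA}q$ are
different solutions of \eqref{weak} in $L^\infty(0,\infty;L^2(\Omega))$.
\end{proposition}

\begin{proof}
We have $q\in L^2(\Omega)$ because $\alpha>1$. The ball is convex, so $\int B_zq\,J\,dz$ is a multiple of
$(-\Delta)^{\alpha/2}q$ and vanishes in $\Omega$. Since $q$ is smooth in $\Omega$, the symmetry of $B_z$ and
Fubini's theorem give $\langle q,A\psi\rangle=0$ for $\psi\in C_c^\infty(\Omega)$.

Now let $\psi\in C^\infty(\overline\Omega)$ with $\psi=O(\delta^2)$, so that $\nabla\psi=O(\delta)$. Take a smooth
$\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. The functions
$\psi\,\zeta(n\delta)\in C_c^\infty(\Omega)$, $n\ge3$, converge pointwise to $\psi$ and satisfy the hypotheses of
Lemma \ref{lem:test} with one constant $c$. By \eqref{second} and dominated convergence,
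$\langle q,A\psi\rangle=0$. Hence $\rho\equiv q$ solves \eqref{weak}.

On the other hand, $B_z$ is the identity for $|z|>2$. So $\E(w)\ge\|w\|^2\int_{|z|>2}J\,dz$, and $e^{-tA}q\to0$ as
$t\to\infty$.
\end{proof}

The closed equation \eqref{closed} is available because the gain term in \eqref{kinetic} depends on $f_\eps$ only
through $\rho_\eps$. For the general scattering cross sections mentioned in a remark in \cite{AS} this is no longer
the case, and our argument does not cover them.

\end{document}
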